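\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Capa}{\operatorname{Cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Muckenhoupt--Wheeden type bounds on arbitrary open sets]
{Muckenhoupt--Wheeden type bounds on arbitrary open sets, with applications to quasilinear Riccati type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Muckenhoupt--Wheeden type gradient bound for quasilinear equations with measure data is shown to hold on every bounded open set, for merely measurable coefficients, in an optimal range of exponents and weights. Beyond that range it is characterized on domains with thick complement. As a consequence, the capacitary criterion for Riccati type equations with at most natural growth needs no regularity of the domain or of the coefficients.
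\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^n$, $n\ge2$, be a bounded open set and let $\mu$ be a finite signed measure in $\Om$. This paper concerns renormalized solutions \cite{DMOP} of
\begin{equation}\label{pde}
-\operatorname{div}\A(x,\nabla u)=\mu\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
and the weighted Lorentz space inequality
\begin{equation}\label{MW}
\|\nabla u\|_{L^{q,t}_w(\Om)}\le C\,\big\|\M_1(\mu)^{\frac1{p-1}}\big\|_{L^{q,t}_w(\Om)},
\qquad \M_1(\mu)(x)=\sup_{r>0}\frac{|\mu|(B_r(x))}{r^{n-1}} .
\end{equation}
Phuc \cite{Ph2} proved \eqref{MW} for $2-1/n<p\le n$, $0<q<\infty$ and $w\in A_\infty$, when $\Om$ is sufficiently Reifenberg flat and $\A$ has small BMO oscillation in $x$. Nguyen and Phuc \cite{NP1,NP2,NP3} reached all $p>1$ under the same two hypotheses. We determine what remains of \eqref{MW} when both are dropped, and apply the answer to the Riccati type equation
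\begin{equation}\label{Ric}
-\operatorname{div}\A(x,\nabla u)=|\nabla u|^q+\om\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
\end{equation}

Throughout, $1<p\le n$ and $\A:\RR^n\times\RR^n\to\RR^n$ is a Carath\'eodory function with
\begin{equation}\label{growth}
\A(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |\A(x,\xi)|\le\beta|\xi|^{p-1}
\end{equation}
for some $\alpha,\beta>0$. A weight $w>0$ belongs to the reverse H\"older class $RH_r$, $1<r\le\infty$, if $(\fint_Bw^r)^{1/r}\le[w]\fint_Bw$ for all balls $B$. For $r=\infty$ the left side is the essential supremum. The union of these classes is $A_\infty$, which we also call $RH_1$. The quasinorm of $f$ in $L^{q,t}_w$ is that of $\tau\,w(\{|f|>\tau\})^{1/q}$ in $L^t(d\tau/\tau)$.

Our first main result is the following.

\begin{theorem}\label{main}
Let $\Om$ be any bounded open set and let $\A$ satisfy \eqref{growth}. Suppose that either
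\begin{itemize}
\item[(i)] $0<q<p$, $0<t\le\infty$ and $w\in RH_{p/(p-q)}$, or
\item[(ii)] $q=t=p$ and $w\in RH_\infty$.
\end{itemize}
Then \eqref{MW} holds for every renormalized solution of \eqref{pde}, with $C$ depending only on $n,p,\alpha,\beta,q,t$ and $[w]$.
\end{theorem}

The constant is independent of $\Om$, and $\A$ need not be monotone. For measurable coefficients, the closest earlier results are Mingione's local estimates \cite{Min} and the unweighted global estimates of \cite{Ph3,Tr,LL}. The global ones assume uniform monotonicity,
\begin{equation}\label{mono}
(\A(x,\xi)-\A(x,\eta))\cdot(\xi-\eta)\ge\alpha(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,
\end{equation}
and that $\RR^n\setminus\Om$ is \emph{uniformly $p$-thick}, that is,
\[
\operatorname{cap}_p(\overline{B_r(x)}\setminus\Om,B_{2r}(x))\ge c_1r^{n-p}\qquad\text{for all }x\notin\Om,\ r>0 .
\]
Those proofs compare $u$ with solutions of the homogeneous equation and use a reverse H\"older inequality at the boundary, which fails in general open sets. We instead test the equation with a truncation of $u$ at a variable height. The height is the Wolff potential of $\mu$, with the scales below the distance to a given set removed.

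Neither the range of $q$ nor the reverse H\"older exponent in Theorem \ref{main} can be improved; see Theorem \ref{sharp}. To say what is needed beyond them, call $v\in W^{1,p}(B)$ a \emph{local solution} in the ball $B$ if $\zeta v\in W^{1,p}_0(\Om)$ for all $\zeta\in C_0^\infty(B)$ and $\operatorname{div}\A(x,\nabla v)=0$ in $B\cap\Om$. Consider the condition that, for some $K$,
\begin{equation}\tag{$C_s$}
\Big(\fint_{B_r}|\nabla v|^s\Big)^{1/s}\le\frac Kr\,\|v\|_{L^\infty(B_{2r})}
\end{equation}
for every ball $B_r$ and every local solution $v$ in $B_{2r}$. For $s=p$ this is Caccioppoli's inequality, which always holds.

\begin{theorem}\label{char}
Let $\A$ satisfy \eqref{growth} and \eqref{mono}, let $\RR^n\setminus\Om$ be uniformly $p$-thick, and let $p<\sigma\le\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $(C_s)$ holds for every $s<\sigma$.
\item[(b)] Inequality \eqref{MW} holds for all $0<q<\sigma$, $0<t\le\infty$ and $w\in RH_{\sigma/(\sigma-q)}$, with $C$ independent of $\mu$ and $u$, and depending on $w$ only through $[w]$.
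\end{itemize}
\end{theorem}

Thickness alone gives (a) for some $\sigma>p$ \cite{KK}. The Calder\'on--Zygmund theory for flat domains and small BMO coefficients \cite{BW} gives it for $\sigma$ as large as desired. Since a given $A_\infty$ weight lies in $RH_{\sigma/(\sigma-q)}$ for large $\sigma$, the bounds of \cite{Ph2,NP1,NP3} are special cases. For $p=2$ and data in divergence form, related criteria are in \cite{Sh,SWW}. Thickness is not used for (b)$\Rightarrow$(a). We do not know whether the converse requires it.

We turn to \eqref{Ric}. Let $\Capa_{1,m}$ be the capacity of $W^{1,m}(\RR^n)$.

\begin{theorem}\label{mainRic}
Let $\Om$ be any bounded open set, and let $\A$ be strictly monotone in $\xi$ and satisfy \eqref{growth}. Let $p-1<q\le p$ and $m=q/(q-p+1)$. There is $c_0=c_0(n,p,\alpha,\beta,q,\operatorname{diam}\Om)>0$ such that, if a finite signed measure $\om$ satisfies
\begin{equation}\label{cap}
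|\om|(K\cap\Om)\le c_0\Capa_{1,m}(K)\quad\text{for all compact }K\subset\RR^n,
\end{equation}
then \eqref{Ric} has a renormalized solution with $|\nabla u|\in L^q(\Om)$. If $q<p$, this solution satisfies $\int_{K\cap\Om}|\nabla u|^q\le C\Capa_{1,m}(K)$ for all compact $K$.
\end{theorem}

For $\om\ge0$ with compact support, \eqref{cap} is necessary up to the constant \cite{HMV,Ph1}. Its sufficiency was asked in \cite{BGV}. It was proved under the flatness and BMO hypotheses for $q\ge1$ \cite{Ph2,NP1,NP2}, and for $q<1$ with Dini coefficients and $C^{1,\mathrm{Dini}}$ domains \cite{NP3}. With measurable coefficients and thick complement, existence was known for Morrey data \cite{Ph4}, and the sufficiency of \eqref{cap} in that setting was left open in \cite{Ph2}. Theorem \ref{mainRic} answers this question, even without thickness. The new part is $q<p$. The endpoint $q=p$ follows from the exponential test functions of Ferone and Murat \cite{FM}.

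Finally, a single example shows that the ranges above are optimal.

\begin{theorem}\label{sharp}
Let $\A(x,\xi)=|\xi|^{p-2}\xi$. There are a bounded domain $\Om$ and $0\le\mu\in L^\infty(\Om)$ with the following properties, where $u$ solves \eqref{pde}.
\begin{itemize}
\item[(i)] $|\nabla u|\notin L^q(\Om)$ for every $q>p$.
\item[(ii)] If $0<q\le p$ and $1<r<p/(p-q)$, then $|\nabla u|\notin L^q_w(\Om)$ for some $w\in A_1\cap RH_r$.
\item[(iii)] If $q>p$ and $\om$ is any positive constant, then \eqref{Ric} has no renormalized solution with $|\nabla u|\in L^q(\Om)$.
\end{itemize}
\end{theorem}

\section{Local interior and boundary estimates}

Let $u$ be a renormalized solution of \eqref{pde}. We extend $u$, $\nabla u$ and $\mu$ by zero, and assume $\mu\ne0$, since otherwise $u=0$. Only the following part of the definition in \cite{DMOP} is needed for the estimates. The function $u$ is finite a.e., and $u_j=T_j(u)=\max\{-j,\min\{j,u\}\}$ lies in $W^{1,p}_0(\Om)$. There are measures $\nu_j\ge0$, which vanish on sets of zero $p$-capacity and converge narrowly to $|\mu|$, such that
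\begin{equation}\label{def}
\Big|\int\A(x,\nabla u_j)\cdot\nabla\varphi\Big|\le\int|\varphi|\,d\nu_j,\qquad\varphi\in W^{1,p}_0(\Om)\cap L^\infty(\Om).
\end{equation}

Put $n'=n/(n-1)$ and fix $0<\ep<1/(n-1)$ so small that
\[
\gamma:=(1+\ep)(p-1)<\min\{p,\,(p-1-\ep)n'\}.
\]
Let $\Phi(\tau)=(1+\tau)^{(p-1-\ep)/p}-1$. We write
\[
\av f{s,E}=\Big(\fint_E|f|^s\Big)^{1/s},\qquad\lambda(B_r)=\Big(\frac{|\mu|(B_r)}{r^{n-1}}\Big)^{\frac1{p-1}} .
\]
A number $c$ is \emph{admissible} for a set $E$ if $c=0$ or $E\subset\Om$.

The next lemma is classical when $b$ is constant.

\begin{lemma}\label{cacc}
Let $\zeta\ge0$ be Lipschitz with compact support, and let $b$ be bounded and Lipschitz with $\inf b>0$. Let $z=(|u-c|-k)_+$, where $k\ge0$ and $c$ is admissible for $\operatorname{supp}\zeta$. Then
\[
\int\frac{|\nabla z|^p\zeta^p}{(1+z/b)^{1+\ep}}\lesssim\int b\,\zeta^p\,d|\mu|+\int_{\{z>0\}}(\zeta|\nabla b|+b|\nabla\zeta|)^p(1+z/b)^\gamma .
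\]
\end{lemma}

\begin{proof}
Let $\Psi(\tau)=\int_0^\tau(1+s)^{-1-\ep}ds$, so that $0\le\tau\Psi'\le\Psi\le1/\ep$. For $j>|c|$ let $z_j=(|u_j-c|-k)_+\le z$. Using $\varphi=\operatorname{sign}(u_j-c)\,b\,\zeta^p\Psi(z_j/b)$ in \eqref{def} gives
\[
\int|\nabla z_j|^p\Psi'(z_j/b)\zeta^p\lesssim\int b\,\zeta^p d\nu_j+\int_{\{z_j>0\}}(\zeta|\nabla z_j|)^{p-1}(\zeta|\nabla b|+b|\nabla\zeta|).
\]
Since $(\Psi')^{1-p}=(1+\tau)^\gamma$, the result follows from Young's inequality and Fatou's lemma.
\end{proof}

Let $Q_0\supset\Om$ be a cube of side $\ell_0$. Take $z=|u|$, $\zeta=1$ on $\Om$, and $b^{p-1}=|\mu|(\Om)\ell_0^{p-n}$. Sobolev's inequality for $\Phi(|u|/b)$ then gives
\begin{equation}\label{glob}
\av u{\gamma,Q_0}\lesssim\big(|\mu|(\Om)\,\ell_0^{p-n}\big)^{\frac1{p-1}} .
\end{equation}
Similarly, let $b$ be constant, $s/2\le r<s$, $c$ admissible for $B_s$, and $U=\Phi(z/b)$. Then
\begin{equation}\label{sob}
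\av U{pn',B_r}^p+r^p\av{\nabla U}{p,B_r}^p\lesssim\Big(\frac s{s-r}\Big)^p\Big[\Big(\frac{s\lambda(B_s)}b\Big)^{p-1}+\fint_{B_s}\chi_{\{z>0\}}\Big(1+\frac zb\Big)^\gamma\Big].
\end{equation}

\begin{lemma}\label{low}
Let $B$ have radius $r$, let $B^*=\frac32B$, and let $0<\kappa<1$.
\begin{itemize}
\item[(i)] If $c$ is admissible for $B^*$, then $\av{u-c}{\gamma,B}\le C_\kappa\big(\av{u-c}{\kappa,B^*}+r\lambda(B^*)\big)$.
\item[(ii)] If $|B\cap\Om|\le|B|/2$, then $\av u{\gamma,B}\le C_\kappa r\big(\av{\nabla u}{\kappa,B^*}+\lambda(B^*)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $B=B_1$. In case (i) let $X=\|u-c\|_{L^\kappa(B^*)}$. In case (ii) let $c=0$ and $X=\|\nabla u\|_{L^\kappa(B^*)}$. For $1\le r<s\le3/2$ put
\[
Y(r)=\|u-c\|_{L^\gamma(B_r)},\qquad b=Y(s)+\lambda(B^*),\qquad U=\Phi(|u-c|/b).
\]
We may assume $X<b$, since otherwise $Y(r)\le X$. By \eqref{sob},
\[
\|U\|_{L^{pn'}(B_r)}+\|\nabla U\|_{L^p(B_r)}\lesssim(s-r)^{-1}.
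\]
Also $U\le|u-c|/b$ and $|\nabla U|\le|\nabla u|/b$. Interpolation, preceded in case (ii) by the $L^1$ Poincar\'e inequality, gives $\|U\|_{L^1(B_r)}\lesssim(s-r)^{-1}(X/b)^\theta$ for some $\theta>0$. Interpolating again gives the same bound, with a smaller $\theta$, in $L^{p_1}(B_r)$, where $p_1=p\gamma/(p-1-\ep)<pn'$. As $\tau^\gamma\le\eta+C_\eta\Phi(\tau)^{p_1}$ for every $\eta>0$, Young's inequality yields
\[
Y(r)\le\tfrac12\big(Y(s)+\lambda(B^*)\big)+C(s-r)^{-A}X
\]
for some $A>0$. The iteration lemma \cite[Lemma 6.1]{Giu} finishes the proof.
\end{proof}

The following estimate and its proof are due to Kilpel\"ainen and Mal\'y \cite{KM}. We include the proof because $\mu$ is signed and the ball may cross $\partial\Om$.

\begin{lemma}\label{KM}
Let $u$ be approximately continuous at $x$. Put $r_j=2^{-j}r$ and $B^j=B_{r_j}(x)$, and let $c$ be admissible for $B^0$. Then
\[
|u(x)-c|\lesssim\av{u-c}{\gamma,B^0}+\sum_{j\ge0}r_j\lambda(B^j).
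\]
\end{lemma}

\begin{proof}
For a small $\eta>0$ define
\[
k_0=0,\qquad b_j^\gamma=\eta^{-1}\fint_{B^j}(|u-c|-k_j)_+^\gamma,\qquad k_{j+1}=k_j+b_j .
\]
Suppose $b:=b_{j+1}>b_j/2$ and let $z=(|u-c|-k_{j+1})_+$. Then $|\{z>0\}\cap B^j|\le\eta|B^j|$ and $\fint_{B^j}(z/b)^\gamma\le2^\gamma\eta$. Since $\tau^\gamma\le2^{-n-1}+C\Phi(\tau)^{pn'}$, inequality \eqref{sob} gives
\[
\eta=\fint_{B^{j+1}}(z/b)^\gamma\le\frac\eta2+C\Big[\Big(\frac{r_j\lambda(B^j)}b\Big)^{p-1}+\eta\Big]^{n'} .
\]
If $\eta$ is small, this forces $b\lesssim r_j\lambda(B^j)$. Hence $b_{j+1}\le b_j/2+Cr_j\lambda(B^j)$ for all $j$, and $k_\infty=\sum b_j$ obeys the asserted bound. If $k_\infty<\infty$, then $\fint_{B^j}(|u-c|-k_\infty)_+^\gamma\le\eta b_j^\gamma\to0$. So $|u(x)-c|\le k_\infty$.
\end{proof}

\section{Energy estimates on measurable subsets}\label{sec3}

Fix a half-open cube $Q_0\supset\Om$ and let $\D$ be the family of its dyadic subcubes. The parent of $Q$ is $\widehat Q$, with $\widehat Q_0=Q_0$. We write $Q\sim Q'$ if the two cubes have the same side and their closures meet. The family $\D^*(P)$ consists of the dyadic subcubes of all $P'\sim P$. Set
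\[
\lambda_Q=\Big(\frac{|\mu|(3Q)}{\ell(Q)^{n-1}}\Big)^{\frac1{p-1}},\quad W=\sum_{Q\in\D}\ell(Q)\lambda_Q\chi_Q,\quad W_P=\sum_{Q\in\D^*(P)}\ell(Q)\lambda_Q\chi_Q .
\]
If $Q'\sim Q$, then $3Q'\subset3\widehat Q$, so $\lambda_{Q'}\lesssim\lambda_{\widehat Q}$. Summing over the $k$-th generation below a cube $R$ gives $\sum\lambda_Q^\gamma|Q|\lesssim2^{-k(1-(n-1)\ep)}\lambda_R^\gamma|R|$, by the bounded overlap of the cubes $3Q$. Therefore
\begin{equation}\label{carl}
\fint_R\Big(\sum_{Q\subset R}\lambda_Q^a\chi_Q\Big)^{\gamma/a}\le C_a\lambda_R^\gamma\qquad(a>0).
\end{equation}
It follows that
\begin{equation}\label{split}
W\le C\sum_{R\supseteq P}\ell(R)\lambda_R+W_P\ \text{ on }3P,\qquad\av{W_P}{\gamma,3P}\lesssim\ell(P)\lambda_{\widehat P}.
\end{equation}
By Lemma \ref{KM} and \eqref{glob}, $|u|\lesssim W$ a.e. Applying \eqref{split} to $\widehat P$, we get
\begin{equation}\label{tail}
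\Theta_P:=\frac{\av u{\gamma,5P}}{\ell(P)}\lesssim\frac1{\ell(P)}\sum_{R\supseteq P}\ell(R)\lambda_R .
\end{equation}

We need a dyadic form of the Muckenhoupt--Wheeden inequality \cite{MW}.

\begin{lemma}\label{dyad}
For every $\T\subset\D$, $a,s>0$ and $w\in A_\infty$,
\[
\int\Big(\sum_{Q\in\T}\lambda_Q^a\chi_Q\Big)^{s/a}w\lesssim\int\Big(\sup_{Q\in\T}\lambda_Q\chi_Q\Big)^sw .
\]
\end{lemma}

\begin{proof}
We may assume $\T$ is finite. Let $S=\sum_\T\lambda_Q^a\chi_Q$ and $S^*=\sup_\T\lambda_Q^a\chi_Q$. The set $\{S>\tau\}$ is the disjoint union of the maximal $R\in\T$ with $\sum_{R\subseteq Q\in\T}\lambda_Q^a>\tau$. If $x\in R$ satisfies $S(x)>2\tau$ and $S^*(x)\le\eta\tau$, then $\lambda_R^a\le\eta\tau$ and $\sum_{Q\subset R}\lambda_Q^a\chi_Q(x)>\tau$. By \eqref{carl}, such $x$ form a set of measure at most $C\eta^{\gamma/a}|R|$. Hence
\[
w(\{S>2\tau,\ S^*\le\eta\tau\})\le C\eta^\theta w(\{S>\tau\})
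\]
for some $\theta>0$. Integrate in $\tau$ with $\eta$ small.
\end{proof}

The next proposition is the key estimate.

\begin{proposition}\label{key}
For every $P\in\D$ and every measurable $F\subset P$,
\[
\int_F|\nabla u|^p\lesssim\sum_{Q\in\D^*(P),\ 3Q\cap F\ne\emptyset}\lambda_Q^p|Q|+\Theta_P^p|P| .
\]
\end{proposition}

\begin{proof}
We may assume $F\ne\emptyset$ and $\Theta_P>0$. Denote the right side by $I$. Let $\T$ consist of the cubes in the sum with $\ell(Q)\ge2^{-N}\ell(P)$. It contains every $P'\sim P$, and it contains the parent of each of its smaller cubes. Choose Lipschitz functions $\chi_Q\le\phi_Q\le\chi_{2Q}$ with $|\nabla\phi_Q|\lesssim1/\ell(Q)$. We apply Lemma \ref{cacc} with
\[
z=|u|,\qquad\zeta=\phi_P,\qquad b=\ell(P)\Theta_P+\sum_{Q\in\T}\ell(Q)\lambda_Q\phi_Q .
\]
The first term on the right in that lemma satisfies
\[
\int b\,\zeta^pd|\mu|\le\Theta_P\lambda_P^{p-1}|P|+\sum_\T\lambda_Q^p|Q|\lesssim I .
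\]

To bound the second term, partition $3P\cap Q_0$ into the maximal cubes $L$ of $\D^*(P)\setminus\T$. Lemma \ref{KM} with $r=\ell(P)$ gives
\begin{equation}\label{ub}
|u|\lesssim\ell(P)\Theta_P+W_P\quad\text{a.e. in }3P .
\end{equation}
On $L$ this implies $|u|\lesssim b+\ell(L)\sum_{Q\subset L}\lambda_Q\chi_Q$. Since $\widehat L\in\T$, we also have $\ell(L)\lambda_L\lesssim\inf_Lb$. So \eqref{carl} yields
\begin{equation}\label{leaf}
\fint_L(1+|u|/b)^\gamma\lesssim1 .
\end{equation}

Next, if $Q\in\T$ and $2Q$ meets $L$, then $\ell(Q)\ge\ell(L)/2$. This is clear if $\ell(L)<2^{-N}\ell(P)$. Otherwise $3L\cap F=\emptyset$, and $\ell(Q)\le\ell(L)/4$ would give $3Q\subset3L$, which is impossible. Thus $L\subset7Q$ for all such $Q$, and
\[
\sup_L\big(\zeta|\nabla b|+b|\nabla\zeta|\big)\lesssim\inf_LG,\qquad G=\Theta_P\chi_{3P}+\sum_\T\lambda_Q\chi_{7Q}.
\]
By \eqref{leaf}, the second term is at most $C\int G^p$. By duality and the $L^{p'}$ bound for the Hardy--Littlewood maximal operator $\M$, we may replace $\chi_{7Q}$ by $\chi_Q$ in this integral. Lemma \ref{dyad} then gives $\int G^p\lesssim I$. We conclude that
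\[
\int_F|\nabla u|^p(1+|u|/b)^{-1-\ep}\lesssim I .
\]
As $N\to\infty$, $b$ increases to a limit that is at least $\ell(P)\Theta_P+W_P$ on $F$. The result now follows from \eqref{ub}.
\end{proof}

\begin{corollary}\label{cor}
Let $P\in\D$ and let $F\subset P$ be measurable. For any measurable $w\ge0$,
\begin{equation}\label{two}
\int_F|\nabla u|^pw\lesssim\sum_{Q\in\D^*(P),\ 3Q\cap F\ne\emptyset}\lambda_Q^p|Q|\,\|w\|_{L^\infty(3Q)}+\Theta_P^p|P|\,\|w\|_{L^\infty(3P)} .
\end{equation}
For any $\tau>0$,
\begin{equation}\label{level}
|\{x\in P:|\nabla u|>\tau\}|\lesssim\sum_{Q\in\D^*(P)}\min\{1,\lambda_Q/\tau\}^p|Q|+\min\{1,\Theta_P/\tau\}^p|P| .
\end{equation}
\end{corollary}

\begin{proof}
After a change on a null set, $w\le\|w\|_{L^\infty(3Q)}$ everywhere on each $3Q$. For \eqref{two}, apply the proposition to $F\cap\{w>\tau\}$ and integrate in $\tau$. For \eqref{level}, apply it to $P\setminus\bigcup\{3Q:Q\in\D^*(P),\ \lambda_Q>\tau\}$ and use Chebyshev's inequality.
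\end{proof}

\section{Global Muckenhoupt--Wheeden type estimates}

We use the following standard facts about weights; see \cite{CN,Gra}. All of them are quantitative.
\begin{itemize}
\item[(W1)] For $1<r<\infty$, $w\in RH_r$ if and only if $w^r\in A_\infty$. In that case $w\in RH_{r_1}$ for some $r_1>r$.
\item[(W2)] The class $RH_\infty$ is closed under products. If $\nu\ne0$ is a measure with $\M\nu<\infty$ a.e., $a>0$ and $\tau\ge0$, then $\max\{\M\nu,\tau\}^{-a}\in RH_\infty$ with constant $C(n,a)$. The latter follows from $(\M\nu)^{1/2}\in A_1$ and Jensen's inequality.
\item[(W3)] If $w\in A_\infty$, the operator $\M^\kappa f=(\M|f|^\kappa)^{1/\kappa}$ is bounded on $L^{q,t}_w$ for all small $\kappa>0$.
\end{itemize}
Put $f=|\nabla u|$ and $g=\chi_\Om\M_1(\mu)^{1/(p-1)}$. Let $B_Q$ be the ball concentric with $Q$ of radius $8\sqrt n\,\ell(Q)$, and let $d(Q)=|B_Q\cap\Om|/|B_Q|$. Since $g\gtrsim\lambda(B_Q)$ on $B_Q\cap\Om$,
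\begin{equation}\label{dens}
d(Q)^{1/\kappa}\lambda(B_Q)\le C_\kappa\inf_Q\M^\kappa g .
\end{equation}

\subsection*{Proof of Theorem \ref{main}, case (ii)}
Let $w\in RH_\infty$, so that $|Q|\,\|w\|_{L^\infty(3Q)}\lesssim w(Q)$. By \eqref{two} with $P=Q_0$, \eqref{tail} and Lemma \ref{dyad},
\begin{equation}\label{cube}
\int f^pw\lesssim\sum_{Q\in\D}\lambda_Q^p\,w(Q)\lesssim\int_{Q_0}\M_1(\mu)^{p'}w .
\end{equation}
It remains to replace $Q_0$ by $\Om$. By (W2), the weights $w\min\{1,\tau/\M\mu\}^{p'}$ lie in $RH_\infty$ uniformly in $\tau$. They increase to $w$ and make the right side of \eqref{cube} finite. So we may assume $\int f^pw<\infty$. Fix $\kappa<1$ as in (W3) for $L^p_w$.

Let $K=K(n)$ be large and $\delta>0$ small. Choose $Q_0$ so large that $d(Q_0)\le\delta$. We select \emph{thin} and \emph{top} cubes inductively, starting from the thin cube $Q_0$.
\begin{itemize}
\item In a thin cube $R$, the maximal cubes $P$ with $d(P)>K\delta$ are top cubes.
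\item In a top cube $P$, the maximal cubes $R$ with $d(R)\le\delta$ are thin cubes.
\end{itemize}
By the weak $(1,1)$ bound for $\M$, the top cubes selected in $R$ cover at most half of $R$ if $K$ is large. Hence the top cubes contain pairwise disjoint sets $E_P$ with $|E_P|\ge|P|/2$, and $w(P)\lesssim w(E_P)$.

Let $F_P$ be the part of $P\cap\Om$ outside the thin cubes selected in $P$. These sets partition $\Om$, because $d(Q)=1$ for all small $Q$ containing a given point of $\Om$. Suppose $Q\in\D^*(P)$ and $3Q$ meets $F_P$. Then $Q\sim Q'$ for a cube $Q'\subset P$ that meets $F_P$. This cube has $d(Q')>\delta$, and $P$ is the smallest top cube containing it. Moreover $\lambda_Q\lesssim\lambda_{\widehat{Q'}}$ and $d(\widehat{Q'})\ge2^{-n}\delta$. Summing \eqref{two} over the top cubes therefore gives
\begin{equation}\label{corona}
\int f^pw\lesssim\sum_{d(Q)\ge2^{-n}\delta}\lambda_Q^p\,w(Q)+\sum_P\Theta_P^p\,w(E_P).
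\end{equation}

By Lemma \ref{dyad} and \eqref{dens}, the first sum is at most $C_\delta\int(\M^\kappa g)^pw$. A top cube satisfies $K\delta<d(P)\le2^nK\delta$. We apply Lemma \ref{low}(ii) to $\frac12B_P\supset5P$ with exponent $\kappa/2$. Since $f=0$ off $\Om$, H\"older's inequality and \eqref{dens} give
\[
\Theta_P\lesssim\av f{\kappa/2,B_P}+\lambda(B_P)\le C\delta^{1/\kappa}\inf_P\M^\kappa f+C_\delta\inf_P\M^\kappa g,
\]
where $C$ is independent of $\delta$. Inserting this in \eqref{corona} and using (W3),
\[
\int f^pw\le C\delta^{p/\kappa}\int f^pw+C_\delta\int g^pw .
\]
Taking $\delta$ small completes the proof. \qed

\subsection*{Proof of Theorem \ref{main}, case (i)}
We extrapolate from case (ii), in the spirit of \cite{ACM}. Assume $g\in L^{q,t}_w$. By (W1) there is $s\in(q,p)$ such that $w^r\in A_\infty$, where $r=p/(p-s)$. Take $\kappa$ such that $\M^\kappa$ is bounded on $L^{q,t}_w$ and on $L^s_{w^r}$. For $\tau>0$ let
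\[
H=\M^\kappa g,\quad k=\min\{H,\tau\}\,w^{-\frac1{p-s}},\quad h=\M^\kappa k,\quad\widetilde w=h^{s-p}\min\{1,\tau/H\}^p,
\]
and let $J=\int\min\{H,\tau\}^sw$. This is finite because $s>q$. We have $\int h^sw^r\lesssim\int k^sw^r=J$. By (W2), $\widetilde w\in RH_\infty$ with a uniform constant. Since $g\le H$ and $k\le h$, case (ii) gives
\[
\int f^p\widetilde w\lesssim\int\min\{H,\tau\}^pk^{s-p}=J .
\]
By H\"older's inequality,
\[
\int_{\{H\le\tau\}}f^sw\le\Big(\int f^p\widetilde w\Big)^{s/p}\Big(\int h^sw^r\Big)^{1/r}\lesssim J .
\]
Consequently
\[
\tau^qw(\{f>\tau\})\lesssim\sum_{j\ge0}2^{-j(s-q)}(2^{-j}\tau)^q\,w(\{H>2^{-j}\tau\}).
\]
Taking quasinorms in $L^{t/q}(d\tau/\tau)$ gives $\|f\|_{L^{q,t}_w}\lesssim\|H\|_{L^{q,t}_w}\lesssim\|g\|_{L^{q,t}_w}$. \qed

\section{Estimates beyond the natural exponent}

This section proves Theorem \ref{char}. Sufficiency follows the level set method of \cite{CP,Sh,Ph2}. We compare a bounded truncation of $u$, rather than $u$ itself, with a local solution, which treats all $p>1$ at once. For $0<\kappa<\min\{1,\gamma\}/2$ and a ball $D$ of radius $\rho$, put
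\[
\osc(v,D)=\rho^{-1}\inf\{\av{v-c}{\kappa,D}:c\text{ is admissible for }D\}.
\]
If $D\subset\Om$ we have Poincar\'e's inequality. Otherwise thickness gives Maz'ya's capacitary Poincar\'e inequality \cite{Maz}. In both cases
\begin{equation}\label{poin}
\osc(v,D)\lesssim\av{\nabla v}{p,3D}
\end{equation}
for $v\in W^{1,p}(3D)$ vanishing quasi-everywhere off $\Om$.

\begin{lemma}\label{good}
Assume \eqref{mono}, thickness, and $(C_s)$ for some $s>p$. Let $B$ be a ball of radius $1$ with $\osc(u,8B)\le1$ and $\lambda(8B)\le\delta<1$. Define $\mathcal N'u(x)=\sup\{\osc(u,D):x\in D,\ 3D\subset B\}$. There are $C$ and $\Lambda_0$ such that
\[
|\{\mathcal N'u>\Lambda\}|\le C\Lambda^{-s}+o(1)\qquad(\Lambda\ge\Lambda_0).
\]
Here $o(1)\to0$ as $\delta\to0$, at a rate independent of $u$ and $B$.
\end{lemma}

\begin{proof}
Choose $c$ admissible for $8B$ with $\av{u-c}{\kappa,8B}\le9$. In this proof, $\lambda_Q$, $W$ and $W_P$ refer to the restriction of $|\mu|$ to $8B$ and to a cube of side $16$ containing $8B$. Let $G=\sum_Q\lambda_Q\chi_Q$. Then $W\lesssim G$, and $\|G\|_{L^\gamma}\lesssim\delta$ by \eqref{carl}. By Lemmas \ref{low}(i) and \ref{KM} there is $C_1$ such that
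\[
z:=(|u-c|-C_1)_+\le CW\quad\text{a.e. in }3B .
\]
Let $\bar u=c+T_{C_1+1}(u-c)$. Apply \eqref{sob} to $|u-c|$ with $b=1$, and to $z$ with $b=\delta$. This gives
\begin{equation}\label{ring}
\int_{2B}|\nabla\bar u|^p\lesssim1,\qquad\int_{2B\cap\{0<z<1\}}|\nabla\bar u|^p\lesssim\delta^{p-1-\ep}.
\end{equation}

Let $v$ solve the homogeneous equation in $2B\cap\Om$ with $\varphi:=\bar u-v\in W^{1,p}_0(2B\cap\Om)$, and extend $\varphi$ by zero. Then $|v-c|\le C_1+1$ and $\|\nabla v\|_{L^p(2B)}\lesssim1$. The function $v-c$ is a local solution in $2B$, so $\|\nabla v\|_{L^s(B)}\lesssim1$. Since $\nabla\bar u=0$ a.e. on $\{z\ge1\}$, for large $j$ we have
\begin{align*}
\int\A(x,\nabla\bar u)\cdot\nabla\varphi={}&\int\A(x,\nabla u_j)\cdot\nabla\big((1-z)_+\varphi\big)\\
&+\int_{\{0<z<1\}}\A(x,\nabla\bar u)\cdot(z\nabla\varphi+\varphi\nabla z).
\end{align*}
Both terms are $o(1)$, by \eqref{def} with $j\to\infty$ and by \eqref{ring}. Subtracting the equation for $v$ and using \eqref{mono}, with H\"older's inequality if $p<2$, we get $\|\nabla\varphi\|_{L^p}=o(1)$.

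The remainder $h=u-\bar u$ satisfies $|h|\le(CW-1)_+$. Let $x\in D$, where $D$ has radius $\rho$ and $3D\subset B$. Take a dyadic cube $P\ni x$ with $2\rho\le\ell(P)<4\rho$, so that $D\subset3P$. If $G(x)\le c_*$ for a small constant $c_*$, then \eqref{split} gives $|h|\lesssim W_P$ on $D$. Hence $\osc(h,D)\lesssim\lambda_{\widehat P}\le c_*$. Since $u=v+\varphi+h$, it follows from \eqref{poin} that
\[
\mathcal N'u\lesssim\M^p(\chi_B\nabla v)+\M^p(\nabla\varphi)+1\quad\text{on }\{G\le c_*\}.
\]
As $|\{G>c_*\}|\lesssim\delta^\gamma$, the lemma follows from the maximal theorem.
\end{proof}

\subsection*{Proof of Theorem \ref{char}, (a)$\Rightarrow$(b)}
By (W1) and H\"older's inequality, there are $s\in(p,\sigma)$ and $\theta>q/s$ such that $w(E)\lesssim(|E|/|Q|)^\theta w(Q)$ for $E\subset Q$. Choose $\kappa$ so that $\M^{2\kappa}$ is bounded on $L^{q,t}_w$, and let $H=\M^{2\kappa}g$. Define the bounded function
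\[
\mathcal Nu=\sup\{\osc(u,B_Q)\chi_Q:Q\in\D,\ \ell(Q)\ge2^{-N}\}.
\]
Let $Q$ be a maximal cube with $\osc(u,B_Q)>\tau$, and suppose $H\le\delta\tau$ at some point of $Q$.

By H\"older's inequality, \eqref{glob} and \eqref{dens},
\[
\osc(u,B_{Q_0})\lesssim d(Q_0)^{\frac1{2\kappa}}\lambda(B_{Q_0})\lesssim\inf_{Q_0}H .
\]
So $Q\ne Q_0$ if $\delta$ is small, and then $\osc(u,B_{\widehat Q})\le\tau$. Put $d=d(\widehat Q)$. If $d<2^{-n}$, only $c=0$ is admissible for $B_Q$ and $B_{\widehat Q}$. In that case H\"older's inequality, Lemma \ref{low}(i) and \eqref{dens} give
\[
\tau\lesssim d^{\frac1{2\kappa}}\big(\tau+\lambda(B_{\widehat Q})\big)\lesssim\big(d^{\frac1{2\kappa}}+\delta\big)\tau .
\]
Thus $d\gtrsim1$ for small $\delta$, and \eqref{dens} yields $\lambda(B_{\widehat Q})\lesssim\delta\tau$.

Let $8B=B_{\widehat Q}$. If $Q'\subset Q$ and $3B_{Q'}\not\subset B$, then $\ell(Q')\gtrsim\ell(Q)$, so $\osc(u,B_{Q'})\lesssim\tau$. The remaining subcubes are handled by Lemma \ref{good}, whose hypotheses are invariant under rescaling $x$, $u$ and $\A$. For large $\Lambda$ we obtain
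\[
|\{x\in Q:\mathcal Nu>\Lambda\tau\}|\le(C\Lambda^{-s}+o(1))|Q| .
\]
Summing over $Q$,
\[
w(\{\mathcal Nu>\Lambda\tau,\ H\le\delta\tau\})\le(C\Lambda^{-s}+o(1))^\theta\,w(\{\mathcal Nu>\tau\}).
\]
Since $s\theta>q$, choosing $\Lambda$ large and then $\delta$ small gives $\|\mathcal Nu\|_{L^{q,t}_w}\lesssim\|H\|_{L^{q,t}_w}\lesssim\|g\|_{L^{q,t}_w}$. Now let $N\to\infty$. The function $u$ is approximately differentiable a.e., so Fatou's lemma gives $|\nabla u(x)|\lesssim\sup_{Q\ni x}\osc(u,B_Q)$ for a.e. $x\in\Om$. This proves (b). \qed

\subsection*{Proof of Theorem \ref{char}, (b)$\Rightarrow$(a)}
Let $p<s<\sigma$. By rescaling, it suffices to show $\|\nabla v\|_{L^s(B_1)}\lesssim1$ for a local solution $v$ in $B_2$ with $|v|\le1$. Let $V^\pm\in W^{1,p}_0(B_{3/2})$ equal $\pm1$ on $B_{5/4}$ and solve the homogeneous equation in the annulus between the two spheres. Then $0\le\pm V^\pm\le1$ and $\|\nabla V^\pm\|_{L^p}\lesssim1$. The function $V^+$ is a supersolution in $B_{3/2}$ and a subsolution off $\overline{B_{5/4}}$, and the reverse holds for $V^-$. Hence $\operatorname{div}\A(x,\nabla V^\pm)$ are measures of bounded total variation.

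Let $u=\max\{V^-,\min\{v,V^+\}\}\in W^{1,p}_0(\Om)$. We claim that $\mu=-\operatorname{div}\A(x,\nabla u)$ is a measure in $\Om$ with $|\mu|(\Om)\lesssim1$. With $Z^\pm=\A(x,\nabla v)-\A(x,\nabla V^\pm)$, we have in $B_2$
\[
\A(x,\nabla u)=\A(x,\nabla v)-Z^+\chi_{\{v>V^+\}}-Z^-\chi_{\{v<V^-\}} .
\]
Take a cutoff $\zeta\in C_0^\infty(B_{7/4})$ equal to $1$ on $B_{3/2}$, and let $h=\min\{1,(v-V^+)_+/\eta\}$. For smooth $\varphi$ with $|\varphi|\le1$, the function $h\zeta\varphi$ lies in $W^{1,p}_0(B_2\cap\Om)$. Hence $|\int Z^+\cdot\nabla(h\zeta\varphi)|\lesssim1$. Now $Z^+\cdot\nabla h\ge0$, and $\int_{B_{7/4}}|Z^+|\lesssim1$ by Caccioppoli's inequality. So the choice $\varphi=1$ gives $\int\zeta|Z^+\cdot\nabla h|\lesssim1$. Therefore $|\int hZ^+\cdot\nabla(\zeta\varphi)|\lesssim1$ for all such $\varphi$. Letting $\eta\to0$, and treating $Z^-$ in the same way, proves the claim. The measure $\mu$ is carried by $\overline{B_{3/2}}\setminus B_{5/4}$, and $u=v$ in $B_{5/4}$.

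Put
\[
q=p-1,\quad f_N=\chi_{B_1}\min\{|\nabla v|,N\},\quad I=\int f_N^s,\quad w=(\M f_N^s)^{1-q/s},
\]
and assume $I>0$. Since $s<\sigma$, the weight $w^{\sigma/(\sigma-q)}$ is a power less than one of a maximal function. So it lies in $A_1$, and $w\in RH_{\sigma/(\sigma-q)}$, with uniform constants. By (b),
\[
I\le\int|\nabla u|^qw\lesssim\int_{\RR^n}\M_1(\mu)\,w .
\]
On $B_{9/8}$ we have $\M_1(\mu)\lesssim1$, and $w(B_{9/8})\lesssim I^{1-q/s}$ by Kolmogorov's inequality. Elsewhere $w\lesssim(I|x|^{-n})^{1-q/s}$ and $\M_1(\mu)(x)\le\int|x-y|^{1-n}d|\mu|(y)$. Since $nq/s<n-1$, we get $I\lesssim I^{1-q/s}$. Thus $I\lesssim1$, and we let $N\to\infty$. \qed

\section{Applications to quasilinear Riccati type equations}

We recall two facts from \cite[Theorem 3.4 and its proof]{DMOP}. Let $u_i$ be renormalized solutions whose data $\mu_i$ are bounded in total variation.
\begin{itemize}
\item[(S1)] Along a subsequence, $u_i\to u$ and $\nabla u_i\to\nabla u$ a.e., for some $u$ with truncations in $W^{1,p}_0(\Om)$.
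\item[(S2)] Suppose $\mu_i=f_i+\mu_0+\sigma_i^+-\sigma_i^-$, where $f_i\to f$ in $L^1$ and $\mu_0$ vanishes on sets of zero $p$-capacity. Suppose also that $\sigma_i^\pm\ge0$ converge narrowly to $\mu_s^\pm$, where $\mu_s$ is carried by a set of zero $p$-capacity. Then $u$ is a renormalized solution with datum $f+\mu_0+\mu_s$.
\end{itemize}
The renormalized solution is unique when the datum vanishes on sets of zero $p$-capacity \cite{DMOP}.

Fix $Q_0$ with $\ell_0=2\operatorname{diam}\Om$; constants may now depend on $\ell_0$. Let $\rho_j$ be standard mollifiers at scale $2^{-j}\ell_0$. By Maz'ya's theorem \cite[Theorem 7.2.1]{AH}, condition \eqref{cap} implies
\begin{equation}\label{trace}
\int|\varphi|^md|\om|\lesssim c_0\|\varphi\|_{W^{1,m}(\RR^n)}^m .
\end{equation}

\subsection*{The case $q<p$}
Here $m>p$ and $m'=q/(p-1)$. For a measure $\nu\ge0$ in $\Om$ put
\[
a_Q(\nu)=\frac{\nu(3Q)}{\ell(Q)^{n-m}},\qquad e_Q(\nu)=a_Q(\nu)^{m'}\ell(Q)^{n-m},\qquad E_P(\nu)=\sum_{Q\subset P}e_Q(\nu).
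\]
For $\nu=|\mu|$ we have $e_Q(\nu)=\lambda_Q^q|Q|$ and $(\ell(Q)\lambda_Q)^{p-1}=a_Q(\nu)\ell(Q)^{p-m}$. Wolff's inequality \cite[Section 4.5]{AH} says that
\begin{equation}\label{wolff}
E_{Q_0}(\nu)\simeq\|\nu\|_{W^{-1,m'}(\RR^n)}^{m'} .
\end{equation}
Write $a_Q=a_Q(|\om|)$. Applying \eqref{wolff} and \eqref{trace} to the restriction of $|\om|$ to $3P$ gives
\begin{equation}\label{test}
E_P(|\om|)\lesssim c_0^{m'-1}|\om|(3P),\qquad\text{and in particular }a_P\lesssim c_0 .
\end{equation}

With $\vartheta=(m-p)/2$, define the slowly varying majorant
\[
\bar a_Q=\max_{R\supseteq Q}\big(\ell(Q)/\ell(R)\big)^\vartheta a_R\lesssim c_0 .
\]
Then $\bar a_R\le(\ell(R)/\ell(Q))^\vartheta\bar a_Q$ for $R\supseteq Q$, and $\bar a_{Q'}\lesssim\bar a_Q$ for $Q'\sim Q$. The fixed point will be found in the closed convex set
\[
\mathcal K=\Big\{0\le f\in L^1(\Om):\int_Qf\le\bar a_Q\,\ell(Q)^{n-m}\text{ for all }Q\in\D\Big\}.
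\]
Call $\nu$ \emph{dominated} if $a_Q(\nu)\le C_*\bar a_Q$ for all $Q$. For a suitable $C_*$ independent of $c_0$, all the measures $f+|\om|+\chi_\Om\,\rho_j*|\om|$ with $f\in\mathcal K$ are dominated. Only the last summand needs checking. If $\ell(Q)\ge2^{-j}\ell_0$, its mass on $3Q$ is at most $|\om|(3\widehat Q)$. Otherwise let $R\supset Q$ have side $2^{-j}\ell_0$. Then its $a_Q$ is at most $C(\ell(Q)/\ell(R))^m\bar a_R\lesssim\bar a_Q$.

\begin{lemma}\label{energy}
Every dominated $\nu$ satisfies $E_P(\nu)\lesssim c_0^{m'-1}(|\om|+\nu)(3P)$. Moreover, $\sum_{\ell(Q)\le\rho}e_Q(\nu)\to0$ as $\rho\to0$, uniformly over dominated $\nu$.
\end{lemma}

\begin{proof}
Let $\vartheta'=\vartheta(m'-1)$. We have $e_Q(\nu)\lesssim\nu(3Q)\bar a_Q^{m'-1}$ and, for $Q\subset P$,
\[
\bar a_Q^{m'-1}\le\sum_{Q\subseteq R\subseteq P}\Big(\frac{\ell(Q)}{\ell(R)}\Big)^{\vartheta'}a_R^{m'-1}+\Big(\frac{\ell(Q)}{\ell(P)}\Big)^{\vartheta'}\bar a_P^{m'-1}.
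\]
Over one generation of subcubes of $R$, $\sum\nu(3Q)\lesssim\nu(3R)$. Also $\nu(3R)a_R^{m'-1}=e_R(\nu)^{1/m'}e_R(|\om|)^{1/m}$. By H\"older's inequality,
\[
E_P(\nu)\lesssim E_P(\nu)^{1/m'}E_P(|\om|)^{1/m}+\nu(3P)\bar a_P^{m'-1}.
\]
The same holds with all sums restricted to finitely many generations, so the first term can be absorbed. With \eqref{test} this proves the first assertion. The same computation gives
\[
\sum_{\ell(Q)\le\rho}e_Q(\nu)\lesssim E_{Q_0}(\nu)^{1/m'}\Big(\sum_R\min\Big\{1,\frac\rho{\ell(R)}\Big\}^{\vartheta'm}e_R(|\om|)\Big)^{1/m}.
\]
The first factor is uniformly bounded, and the second tends to $0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{inv}
Let $c_0$ be small. If $u$ solves \eqref{pde} and $|\mu|$ is dominated, then $|\nabla u|^q\in\mathcal K$. The family of all such functions $|\nabla u|^q$ is uniformly integrable.
\end{lemma}

\begin{proof}
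Since $\vartheta<m-p$, \eqref{tail} gives
\[
\ell(P)\Theta_P\lesssim\sum_{R\supseteq P}\big(\bar a_R\ell(R)^{p-m}\big)^{\frac1{p-1}}\lesssim\big(\bar a_P\ell(P)^{p-m}\big)^{\frac1{p-1}} .
\]
Integrate \eqref{level} against $\tau^{q-1}d\tau$ and use Lemma \ref{energy}. This yields
\[
\int_P|\nabla u|^q\lesssim\sum_{P'\sim P}E_{P'}(|\mu|)+\bar a_P^{m'}\ell(P)^{n-m}\lesssim c_0^{m'-1}\,\bar a_P\,\ell(P)^{n-m}.
\]
As $m'>1$, the first assertion follows for small $c_0$. Taking $P=Q_0$ and integrating only over $\tau>T$ gives
\[
\int(|\nabla u|^q-T^q)_+\lesssim\sum_Qe_Q(|\mu|)\min\{1,\lambda_Q/T\}^{p-q}.
\]
The cubes with $\ell(Q)\le\rho$ contribute uniformly little, by Lemma \ref{energy}. The others are finite in number and have uniformly bounded $\lambda_Q$. So the sum tends to $0$ uniformly as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainRic} for $q<p$]
As in \cite{Ph2}, split $\om=\om_0+\om_s$ with respect to the $p$-capacity, and let $\om_j=\om_0+\chi_\Om\,\rho_j*\om_s$. For $f\in\mathcal K$ let $S_j(f)=|\nabla u|^q$, where $u$ is the unique renormalized solution with datum $f+\om_j$. By Lemma \ref{inv}, $S_j$ maps $\mathcal K$ into itself. By (S1), Lemma \ref{inv} and Vitali's theorem, its image is precompact in $L^1$. By (S2) and uniqueness, it is continuous. Schauder's theorem gives a solution $u_j$ of \eqref{Ric} with datum $\om_j$ and $|\nabla u_j|^q\in\mathcal K$. For the same reasons, a subsequence satisfies $|\nabla u_j|^q\to|\nabla u|^q\in\mathcal K$ in $L^1$. By (S2), $u$ solves \eqref{Ric}.

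For the capacitary bound we use the usual proof of the Carleson embedding theorem. The measure $\nu=|\nabla u|^q+|\om|$ is dominated, so $E_P(\nu)\lesssim\nu(3P)$ by Lemma \ref{energy}. Let $\nu_K$ be its restriction to a compact set $K$, and let $\theta_Q=\nu_K(Q)/\nu(3Q)\le1$, with $0/0=0$. Summing over the maximal cubes $P$ with $\theta_P>\tau$ gives
\[
\sum_{\theta_Q>\tau}e_Q(\nu)\lesssim\sum_P\nu(3P)\le\nu(K)/\tau .
\]
Hence
\[
E_{Q_0}(\nu_K)\lesssim\sum_Q\theta_Q^{m'}e_Q(\nu)\lesssim\nu(K)\int_0^1\tau^{m'-2}d\tau\lesssim\nu(K).
\]
By \eqref{wolff}, $\nu(K)\lesssim\|\varphi\|_{W^{1,m}}\,\nu(K)^{1/m'}$ for every $\varphi\in C_0^\infty(\RR^n)$ with $\varphi\ge\chi_K$. That is, $\nu(K)\lesssim\Capa_{1,m}(K)$.
\end{proof}

\subsection*{The case $q=p$}
Now $m=p$. By \eqref{trace}, $\om\in W^{-1,p'}(\RR^n)$, so $\om_j:=\rho_j*\om\to\om$ in that space. By translation invariance, \eqref{trace} also holds for $\om_j$. The Leray--Lions theorem gives bounded solutions $u_j\in W^{1,p}_0(\Om)$ with right side $\min\{|\nabla u_j|^p,j\}+\om_j$.

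Let $a=1/\alpha$ and $\psi_a(\tau)=(e^{a|\tau|}-1)\operatorname{sign}\tau$. Test with $\psi_{3a}(u_j)$ and apply \eqref{trace} to $e^{3a|u_j|/p}-1$. This gives
\[
2\int e^{3a|u_j|}|\nabla u_j|^p\le\int_\Om e^{3a|u_j|}d|\om_j|\le Cc_0\int e^{3a|u_j|}|\nabla u_j|^p+C .
\]
For small $c_0$ the left side is therefore bounded. Along a subsequence, $u_j\rightharpoonup u$ in $W^{1,p}_0(\Om)$, and $\nabla u_j\to\nabla u$ a.e. by (S1).

Next test with $\psi_a(z_j)$, where $z_j=T_k(u_j)-T_k(u)$. This test function tends weakly to $0$ in $W^{1,p}_0(\Om)$, so the term with $\om_j$ is $o(1)$. The source term contributes at most $Ce^{2ak}e^{-3ak}$ on $\{|u_j|\ge k\}$. Elsewhere we use $|\nabla u_j|^p\le a\,\A(x,\nabla u_j)\cdot\nabla u_j$. We obtain
\[
\int\A(x,\nabla u_j)\cdot\nabla T_k(u_j)\le\int e^{a|z_j|}\A(x,\nabla u_j)\cdot\nabla T_k(u)+Ce^{-ak}+o(1).
\]
Let $j\to\infty$ and then $k\to\infty$, using $\int_{\{|u_j|\ge k\}}|\nabla u_j|^p\le Ce^{-3ak}$. This gives
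\[
\limsup_j\int\A(x,\nabla u_j)\cdot\nabla u_j\le\int\A(x,\nabla u)\cdot\nabla u .
\]
By Scheff\'e's lemma the integrands converge in $L^1$, and hence $|\nabla u_j|^p\to|\nabla u|^p$ in $L^1$. Thus $u$ is a weak solution of \eqref{Ric} in $W^{1,p}_0(\Om)$, and so a renormalized one. \qed

\section{Optimality of the exponents}

\subsection*{Proof of Theorem \ref{sharp}}
We use holes of the critical size of Cioranescu and Murat \cite{CM}. For small $d>0$ let
\[
\phi(\rho)=\int_h^\rho\Big(\frac{d^n-s^n}{n\,s^{n-1}}\Big)^{\frac1{p-1}}ds,\qquad h\le\rho\le d,
\]
where $h\in(0,d)$ is determined by $\phi(d)=1$. This is possible because $p\le n$. The radial function $\phi$ satisfies $-\Delta_p\phi=1$ and $\phi'(d)=0$, and its $p$-energy is $\int\phi\le|B_d|$. The ratio $X=d/h$ tends to infinity as $d\to0$. The condition $\phi(d)=1$ gives $d^{p'}X^{(n-p)/(p-1)}\simeq1$ if $p<n$, and $d^{p'}\log X\simeq1$ if $p=n$. In both cases
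\begin{equation}\label{steep}
\phi'\gtrsim X^{n/p}/\log X\quad\text{on }(h,2h).
\end{equation}

For $j\ge1$ fill a fixed fraction of $B_{2^{-j-3}}(2^{-j}e_1)$ with balls $B_{d_j}(x_{ji})$ having disjoint closures. We call these balls cells, and take $d_j$ so small that $X_j\ge2^{j^2}$. Let $\Om$ be $B_2(0)$ with the origin and all the balls $\overline{B_{h_j}(x_{ji})}$ removed. Define $u$ as follows:
\begin{itemize}
\item $u=\phi_j(|x-x_{ji}|)$ in each cell, outside its hole;
\item $u=1$ in the rest of $B_1\cap\Om$;
\item in $B_2\setminus B_1$, $u$ is radial with $-\Delta_pu$ constant, $u(1)=1$, $u'(1)=0$ and $u(2)=0$.
\end{itemize}
A point has zero $p$-capacity, so $u\in W^{1,p}_0(\Om)$. The datum $\mu=-\Delta_pu$ is nonnegative and bounded.

For $a\ge0$ let $w=(d_j/|x-x_{ji}|)^a$ in the cells and $w=1$ elsewhere. If $ar<n$, then $w^r\in A_1$. Indeed, let $B$ be a ball. The cells smaller than $B$ that meet it lie in $3B$, and $w^r$ has bounded average on each of them. Only boundedly many larger cells meet $B$, and for each one the function $\max\{1,(d_j/|x-x_{ji}|)^{ar}\}\le w^r$ is an $A_1$ weight with a uniform constant. Hence $w\in A_1\cap RH_r$.

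Integrating over the annuli $h_j<|x-x_{ji}|<2h_j$ and using \eqref{steep},
\[
\int_\Om|\nabla u|^qw\gtrsim\sum_j2^{-jn}X_j^{nq/p+a-n}(\log X_j)^{-q}.
\]
The series diverges whenever $nq/p+a>n$. Taking $a=0$ proves (i). Taking $n(p-q)/p<a<n/r$ proves (ii).

For (iii), suppose $v$ is a solution with $|\nabla v|\in L^q$, $q>p$. Then $v\in W^{1,p}_0(\Om)$ and $-\Delta_pv\ge\om$. By comparison, $v\ge\eta u$ for some $\eta>0$. The zero extension of $v$ vanishes in the holes, so Poincar\'e's inequality and \eqref{steep} give
\[
\int_{B_{2h_j}(x_{ji})}|\nabla v|^q\gtrsim\eta^qh_j^{-q}\int_{B_{2h_j}(x_{ji})}u^q\gtrsim\eta^qh_j^n\big(X_j^{n/p}/\log X_j\big)^q .
\]
Summing over the cells gives the divergent series with $a=0$, a contradiction. \qed

\end{document}
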